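\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hR}{\hat{\mathbf{R}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Gauss Law for Spin-Position Coupled Rydberg Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two $s$-orbital Rydberg atoms exchange their electron spins with a universal anisotropy $\alpha=-3/2$. This value was derived for an isolated pair, at second order in the dipole--dipole coupling. In this Letter, we show that it is the first case of a general law: at second order in the coupling of an atom, the effective magnetic field on its spin has no divergence, for all multipoles and any number of other atoms. The law fixes the anisotropy of the second-order $R^{-N}$ interaction to be $-N/(N-2)$. We then obtain the complete spin Hamiltonian of an array through order $R^{-10}$, including a universal three-atom exchange with a Dzyaloshinskii--Moriya component. In a polarizable environment the exchange matrix is proportional to the cofactor of the dipolar coupling matrix, so one spectator atom can make a bond purely Ising. As an application, we determine all Kitaev--Heisenberg couplings that sublattice spin rotations can produce from the native nearest-neighbor model. A five-step cycle gives the pure Kitaev model with $9/14$ of the native exchange strength, which is optimal.
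\end{abstract}

\maketitle

Rydberg atoms in optical tweezers interact strongly over several micrometers, and the form of this interaction decides which spin models an array can simulate~\cite{Saffman2010,Browaeys2020}. In most experiments the simulated spin is encoded in two different orbitals, while the electron spin is a spectator.

Li and Zhai recently showed that the electron spin becomes active for two $s$-orbital atoms whose principal quantum numbers differ by two~\cite{LiZhai}. At second order in the dipole--dipole coupling, the fine structure of nearby $p$ levels gives
\begin{equation}
H=J\big[\bS_1\cdot\bS_2+\alpha(\bS_1\cdot\hR)(\bS_2\cdot\hR)\big],
\label{eq:LZ}
\end{equation}
with $J\propto R^{-6}$ and $\alpha=-3/2$ for all principal quantum numbers. This interaction has been observed in spin dynamics~\cite{Ruan} and in spectroscopy~\cite{Chen}. On a buckled honeycomb lattice it realizes the Kitaev--Heisenberg model in its stripe phase~\cite{LiZhai,Chaloupka2010}.

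That derivation leaves open how much of the universality survives higher multipoles, a third atom, or a F\"orster resonance. A recent three-atom experiment also left the effective three-body operators undetermined~\cite{Wang}. Moreover, the fixed value of $\alpha$ keeps the array away from the Kitaev spin liquid~\cite{Kitaev}. In this Letter, we trace Eq.~\eqref{eq:LZ} to a Gauss law, extend it to the full Hamiltonian of an array through order $R^{-10}$, and show how the Kitaev limit can be reached.

Several earlier works are close to ours. The spin structure of the $R^{-6}$ interaction was studied for ground-state alkali atoms in Ref.~\cite{Buckingham} and for Rydberg atoms in Refs.~\cite{Walker,Shi}. Divergence-free spin--spin potentials are familiar from two-pion exchange between nucleons~\cite{Kaiser}. The spin-independent triple-dipole force~\cite{ATM} and dispersion forces near bodies~\cite{Safari} are classical subjects, and nonadditive Rydberg potentials were analyzed in Refs.~\cite{Cano,Samajdar}. Existing Rydberg routes to the Kitaev model use gate sequences~\cite{Kalinowski,Evered}, combined local and global modulation~\cite{Nishad}, or laser-assisted exchange~\cite{ChenLiu}. In our route the geometry supplies the bond dependence, and each sublattice is driven uniformly.

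\emph{Why is the spin dependence universal?}

Consider neutral atoms at fixed positions $\bR_i$, in zero external field and with nonoverlapping electron clouds. We neglect hyperfine structure and retardation, and use atomic units. Atom $i$ occupies a level of definite parity and angular momentum $1/2$, with projector $P_i$ and angular momentum operator $\bS_i$. For an alkali $s$ state $\bS_i$ is the electron spin, but the argument needs no model of the atom. We treat the Coulomb interaction between atoms in degenerate perturbation theory, assuming that no other product of atomic levels has the same energy~\cite{swap}.

Each term of the series is a product of pair couplings. We collect the terms in which atom $i$ takes part exactly twice, and write their dependence on its spin as $\bS_i\cdot\mathbf b_i$. The effective field $\mathbf b_i$ is an operator on the other spins. Three observations constrain it:

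\begin{itemize}
\item Atom $i$ feels the others only through their scalar potential. A plane-wave component of this potential couples to $e^{i\bq\cdot\bR_i}\rho(\bq)$. Here $\rho(\bq)=\sum_c e_c\,e^{i\bq\cdot\mathbf r_c}$ sums over the charges of the atom, with $\mathbf r_c$ measured from its nucleus.

\item The energy denominators do not depend on $\bR_i$. Let $\Pi_m$ project on the level that atom $i$ occupies between its two couplings. The position and spin of the atom then enter only through $e^{i(\bq+\bq')\cdot\bR_i}$ times
\begin{equation}
P_i\,\rho(\bq)\,\Pi_m\,\rho(\bq')\,P_i=w_0+\mathbf w\cdot\bS_i ,
\label{eq:w}
\end{equation}
where $w_0$ and $\mathbf w$ are functions of $\bq$ and $\bq'$.

\item Reflect the atom in a plane through its nucleus that contains $\bq$ and $\bq'$. Every factor on the left of Eq.~\eqref{eq:w} is invariant. The two in-plane components of the axial vector $\bS_i$ change sign. Hence $\mathbf w\cdot\bq=\mathbf w\cdot\bq'=0$.
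\end{itemize}

Taking the divergence with respect to $\bR_i$ produces the factor $i(\bq+\bq')\cdot\mathbf w$, which vanishes. We therefore obtain the Gauss law
\begin{equation}
\nabla_{\bR_i}\cdot\mathbf b_i=0 .
\label{eq:gauss}
\end{equation}
The multipole expansion is the Taylor expansion of Eq.~\eqref{eq:w}, with $i\bq$ and $i\bq'$ replaced by gradients of the two potentials. Since $(\bq+\bq')\cdot\mathbf w$ vanishes in every degree, the law holds order by order in this expansion. It places no limit on the number of other atoms or on how often they couple to one another.

Now take two atoms on the $z$ axis. Rotations about the axis, and reflections in planes containing it, split the four spin states into three inequivalent representations: the singlet, the triplet with $S^z=0$, and the doublet with $S^z=\pm1$. Up to a constant, the Hamiltonian is thus $J_\perp(S_1^xS_2^x+S_1^yS_2^y)+J_\parallel S_1^zS_2^z$. In the notation of Eq.~\eqref{eq:LZ}, $J=J_\perp$ and $\alpha=J_\parallel/J_\perp-1$. The field on the first spin is
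\[
\mathbf b_1=J_\perp\bS_2+(J_\parallel-J_\perp)\,\hR\,(\hR\cdot\bS_2).
\]
Its divergence with respect to $\bR$ is $[J_\parallel'+2(J_\parallel-J_\perp)/R]\,\hR\cdot\bS_2$. At second order, with all multipoles included, the two couplings therefore obey
\begin{equation}
J_\perp=\frac{1}{2R}\frac{d}{dR}\big(R^2J_\parallel\big).
\label{eq:radial}
\end{equation}
For the term proportional to $R^{-N}$ this gives
\begin{equation}
\alpha_N=-\frac{N}{N-2}.
\label{eq:alphaN}
\end{equation}
The anisotropy depends on the power law alone. We recover $\alpha_6=-3/2$, and find $\alpha_8=-4/3$ and $\alpha_{10}=-5/4$. Appendix~A confirms Eq.~\eqref{eq:alphaN} by a direct calculation for alkali atoms and gives the strengths. The magnetic dipolar interaction, with $\alpha=-3$ in the convention of Eq.~\eqref{eq:LZ}, is also divergence-free and fits the same formula at $N=3$.

\emph{What is the Hamiltonian of an array beyond leading order?}

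A neutral level of angular momentum $1/2$ and definite parity has no electric multipole moment. Every atom in a nonzero term must therefore be coupled at least twice, and by parity its multipole ranks must have an even sum. A coupling between ranks $\ell,\ell'\ge1$ scales as $R^{-\ell-\ell'-1}$, where all distances are taken proportional to $R$.

Second order thus gives pair terms with $N=6,8,10,\dots$. Third order gives either a triangle of three atoms, of size $R^{-9}+O(R^{-11})$, or three couplings within one pair, of size $O(R^{-11})$. Higher orders are $O(R^{-12})$. Every term through $R^{-10}$ is consequently covered by the Gauss law.

It remains to evaluate the triangle of dipole couplings. By the Wigner--Eckart theorem and Hermiticity, each atom contributes a factor
\begin{equation}
P_i\,d_\mu\Pi_m d_\nu\,P_i=u_m\delta_{\mu\nu}-iv_m\epsilon_{\mu\nu\lambda}S_i^\lambda ,
\label{eq:uv}
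\end{equation}
with real $u_m$ and $v_m$. For an alkali $s$ state with radial dipole integral $r_m$, one has $(u_m,v_m)=(1,-2)\,r_m^2/9$ for a $p_{1/2}$ level and $(2,2)\,r_m^2/9$ for a $p_{3/2}$ level. We write $\omega_m$ for the energy of level $m$ relative to the occupied level; it may be negative.

Summing the six time orderings (Appendix~B) and omitting spin-independent terms, we arrive at
\begin{align}
H={}&\sum_{i<j}\sum_{N=6,8,10}\frac{J^{(N)}_{ij}}{R_{ij}^N}\Big[\bS_i\cdot\bS_j\nonumber\\
&\qquad-\frac{N}{N-2}(\bS_i\cdot\hR_{ij})(\bS_j\cdot\hR_{ij})\Big]\nonumber\\
&+\sum_{i<j}\sum_{k\ne i,j}\frac{C_{ij;k}\,\bS_i\cdot\mathcal M_{ij;k}\bS_j}{(R_{ij}R_{jk}R_{ki})^3}+O(R^{-11}).
\label{eq:main}
\end{align}
The atomic structure enters only through the constants $J^{(N)}_{ij}$ and
\begin{equation}
C_{12;3}=4\sum\frac{v_1v_2u_3\,\omega_3}{(\omega_1+\omega_2)(\omega_2+\omega_3)(\omega_3+\omega_1)} .
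\label{eq:C}
\end{equation}
The sum runs over one intermediate level of each atom, and the subscripts name the atom.

The matrix $\mathcal M_{12;3}$ is purely geometric. Let $x$ point from atom 1 to atom 2, and let atom 3 lie in the $xy$ plane at $y>0$. With $\theta_i$ the interior angles, set $c_i=\cos2\theta_i$ and $s_i=\sin2\theta_i$. The nonzero elements are
\begin{equation}
\begin{split}
4\mathcal M_{xx}&=-5+3(c_1+c_2)-9c_3,\\
4\mathcal M_{yy}&=7-3(c_1+c_2)-9c_3,\\
4\mathcal M_{zz}&=1-9(c_1+c_2)+9c_3,\\
4\mathcal M_{xy}&=3(s_1-s_2)-9s_3,\\
4\mathcal M_{yx}&=3(s_1-s_2)+9s_3.
\end{split}
\label{eq:M}
\end{equation}

Two features can be tested with three atoms. First, the antisymmetric part of $\mathcal M$ is a Dzyaloshinskii--Moriya interaction,
\begin{equation}
-\tfrac94\sin2\theta_3\;\hat{\mathbf z}\cdot(\bS_1\times\bS_2),
\end{equation}
which is forbidden for an isolated pair. It has the angular form found by Fert and Levy for impurities in metals~\cite{FertLevy}, and it vanishes when the bond subtends a right angle at the third atom. Second, three collinear atoms have $\mathcal M=-2$ times the identity, so their three-atom exchange is exactly isotropic.

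The chain of Ref.~\cite{Wang} has principal quantum numbers $59,61,59$. Two of the denominators in Eq.~\eqref{eq:C} are then small F\"orster defects $\Delta$. The three-atom term is generically of relative order $V/\Delta$, where $V$ is the dipolar coupling between neighbors.

\emph{Can the anisotropy be changed?}

A linear environment replaces the dipolar coupling by $\mathbf d_1\cdot G\,\mathbf d_2$, where $G$ is a real $3\times3$ matrix if the response is effectively instantaneous. We insert Eq.~\eqref{eq:uv} for both atoms at second order. Terms with a single spin vanish, because $GG^T$ and $G^TG$ are symmetric. The two-spin term contains
$\epsilon_{\mu\nu\lambda}\epsilon_{\mu'\nu'\lambda'}G_{\mu\mu'}G_{\nu\nu'}=2(\cof G)_{\lambda\lambda'}$,
where $\cof G$ is the cofactor matrix. Hence
\begin{equation}
H=-\tfrac12J^{(6)}\,\bS_1\cdot(\cof G)\,\bS_2,\quad
J^{(6)}=-4\sum\frac{v_1v_2}{\omega_1+\omega_2}.
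\label{eq:cof}
\end{equation}
In free space $G=T/R^3$, with $T=1-3\hR\hR^T$. Since $\cof T=-2(1-\frac32\hR\hR^T)$, this reproduces Eq.~\eqref{eq:LZ}.

Equation~\eqref{eq:cof} makes an Ising bond easy to obtain. A general $3\times3$ exchange matrix must meet four conditions to have rank one. A nonzero cofactor matrix has rank one under the single condition $\det G=0$. The bond is then proportional to $(\bS_1\cdot\mathbf n_1)(\bS_2\cdot\mathbf n_2)$, where $\mathbf n_1$ and $\mathbf n_2$ are the left and right null vectors of $G$.

One atom is enough of an environment. Place a spinless atom at the midpoint of the bond, with polarizability $\chi$ at the frequency of the near-resonant $s$--$p$ transitions. In the regime specified in Appendix~C,
\begin{equation}
R^3G=T+\tfrac12\eta\,T^2,\qquad\eta=-128\chi/R^3 .
\label{eq:Gmed}
\end{equation}
The eigenvalues are $-2(1-\eta)$ along the bond and $1+\eta/2$ across it. With $J=J^{(6)}/R^6$, Eq.~\eqref{eq:cof} gives
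\begin{equation}
J_\perp=J(1-\eta)\Big(1+\frac\eta2\Big),\qquad
J_\parallel=-\frac J2\Big(1+\frac\eta2\Big)^2 .
\label{eq:med}
\end{equation}
If the transition of the spectator lies slightly below that frequency, $\chi$ is negative and the distance tunes $\eta$ through positive values. At $\eta=1$ the bond is the static Kitaev bond $-\frac98J(\bS_1\cdot\hR)(\bS_2\cdot\hR)$. At $\eta=2$ it is a Heisenberg bond. Small corrections can shift the Kitaev point but cannot remove it, since axial symmetry allows only $J_\perp$ and $J_\parallel$, and $J_\perp$ changes sign there.

A F\"orster resonance alone cannot produce such a bond. Keep one $s$ level and finitely many $p$ levels of each atom, coupled by their $s$--$p$ dipoles. Appendix~D shows that, to all orders in the coupling, either the spin dependence vanishes or
\begin{equation}
-2<\alpha<0 .
\label{eq:window}
\end{equation}
The same model violates Eq.~\eqref{eq:alphaN} at order $R^{-12}$, where each atom is coupled four times. The restriction to two couplings in the Gauss law therefore cannot be dropped.

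\emph{Can an array reach the Kitaev model?}

In the lattice of Ref.~\cite{LiZhai}, the sublattices $a$ and $b$ carry different principal quantum numbers, and the three bonds at each site point along $x$, $y$, and $z$. As in that work, we first keep only nearest neighbors. The Hamiltonian is then
\begin{equation}
H=\sum_{\langle ij\rangle}J_\gamma\big(A\,\bS_i\cdot\bS_j+K\,S_i^\gamma S_j^\gamma\big),
\label{eq:KH}
\end{equation}
where $\gamma$ is the bond direction and the native point is $(A,K)=(1,\alpha)$.

The sublattices can be addressed separately by frequency, and a microwave shift that splits the spin states of one species has been demonstrated~\cite{Ruan}. We therefore allow fast spin rotations that are uniform on each sublattice, a form of sub-ensemble control~\cite{Santini}. In a frame rotated by $O_a$ and $O_b$, an exchange matrix $M$ becomes $O_a^TMO_b$. A cycle of frames generates the time average of these matrices~\cite{Haeberlen}. For a time-symmetric cycle of duration $t_c$, the correction is $O(J^3t_c^2)$ per site.

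\begin{table}[b]
\caption{Couplings obtained by spending equal times in the frames of each family.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Family & $(A,K)$ & $\alpha=-3/2$\\
\hline
I & $(1,\ \alpha)$ & $(1,\ -3/2)$\\
II & $(1+\alpha/2,\ -\alpha/2)$ & $(1/4,\ 3/4)$\\
III & $(-1/3,\ -\alpha/3)$ & $(-1/3,\ 1/2)$\\
IV & $(-(1+\alpha)/3,\ 2\alpha/3)$ & $(1/6,\ -1)$
\end{tabular}
\end{ruledtabular}
\end{table}

We use four families of frames. Family I is the unrotated frame. In family II, both sublattices are rotated by $2\pi/3$, or both by $-2\pi/3$, about $(1,1,1)$. This permutes the entries of a diagonal $M$ cyclically. In family III, only $b$ is rotated, by $\pi$ about $x$, $y$, or $z$, which reverses two entries. In family IV, $a$ is rotated by $\pi/2$ and $b$ by $-\pi/2$ about $x$, $y$, or $z$, which interchanges two entries and reverses both. Table~\ref{tab} lists the averages. Mixing the families gives every point of the quadrilateral with these four corners.

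No sequence gives an average of the form~\eqref{eq:KH} outside this quadrilateral. To prove this, we adapt the doubly stochastic argument used for simulating a single two-qubit Hamiltonian~\cite{Bennett}. All three bonds are diagonal in the Bell basis, which consists of the singlet and the three triplets $t_\gamma$ annihilated by $S_i^\gamma+S_j^\gamma$. In units of $J_\gamma$ and relative to the singlet, the $\gamma$ bond has energy $A$ in $t_\gamma$ and $A+K/2$ in the other two triplets. The native values are $1$ and $\beta=1+\alpha/2$.

The rotation $U(t)$ of the two spins is the same for every bond. The time average of $|\langle\sigma'|U|\sigma\rangle|^2$ over the cycle, for Bell states $\sigma$ and $\sigma'$, is thus a single doubly stochastic matrix. It maps the native energies of all three bonds to the averaged ones. Both sets of energies are symmetric under relabeling $x,y,z$, so we may average the matrix over these relabelings.

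The resulting matrix has entry $p_0$ between the singlet and a triplet, $p_1$ between a triplet and itself, and $p_2$ between different triplets. Its singlet entry is $1-3p_0$, and $p_0=1-p_1-2p_2$. Nonnegativity of all entries requires
\begin{equation}
p_1\ge0,\qquad p_2\ge0,\qquad \tfrac23\le p_1+2p_2\le1 .
\label{eq:region}
\end{equation}
The averaged energies are $(1+2\beta)p_0$ in the singlet, $p_1+2\beta p_2$ in $t_\gamma$, and $\beta p_1+(1+\beta)p_2$ in the other triplets. Therefore
\begin{equation}
A=p_1+2\beta p_2-(1+2\beta)p_0,\qquad K=\alpha(p_1-p_2).
\end{equation}
This affine map sends the corners $(1,0)$, $(0,\frac12)$, $(0,\frac13)$, and $(\frac23,0)$ of the region~\eqref{eq:region} to the four rows of Table~\ref{tab}, which completes the proof.

For $\alpha=-3/2$ the origin lies inside the quadrilateral. Every direction in the $(A,K)$ plane is thus available, and with it the whole Kitaev--Heisenberg phase diagram~\cite{Chaloupka2013}. The pure Kitaev model, $A=0$, is obtained exactly for
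\begin{equation}
-\tfrac12\le K\le\tfrac9{14}.
\label{eq:range}
\end{equation}
The upper end takes five frames: $2/7$ of the cycle in each frame of family II, and $1/7$ in each frame of family III. On a $z$ bond, for example, the diagonal of the averaged exchange matrix is
\[
\tfrac27\big[(-\tfrac12,1,1)+(1,-\tfrac12,1)\big]-\tfrac17(1,1,-\tfrac12)=(0,0,\tfrac9{14}).
\]
The lower end takes $1/9$ of the cycle in each frame of family III and $2/9$ in each frame of family IV. For any $\alpha$ in the window~\eqref{eq:window}, the five frames still give $A=0$ when used with weights $1/(8+3\alpha)$ and $(2+\alpha)/(8+3\alpha)$. The coupling is then $K=-\alpha(3+\alpha)/(8+3\alpha)>0$.

More distant couplings are not removed. For equal bond lengths, the next shell between the sublattices lies along directions such as $(1,1,-1)$, at $\sqrt3$ times the bond length. Repeating the cycle after global $\pi$ rotations about $x$, $y$, and $z$ cancels its off-diagonal elements. Its diagonal part, $J/54$ times the identity, equals $1/81$ of the sum of the three native bond matrices. It therefore averages to a Heisenberg coupling $KJ/81$. Couplings within a sublattice also remain, including the three-atom terms of Eq.~\eqref{eq:main}.

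\textit{Conclusion.} The universal anisotropy $-3/2$ follows from a Gauss law for the effective field on an atomic spin. The law holds for all multipoles, and the spin Hamiltonian of an array has a universal geometric form through order $R^{-10}$. The anisotropy can nevertheless be controlled: a spectator atom makes a single bond purely Ising, and an optimal five-step cycle turns the native nearest-neighbor lattice model into the Kitaev model. We have not established a static version for a full lattice, where spectators also scatter among themselves, nor the stability of the spin liquid against the residual couplings.

\medskip
\textit{Appendix A: Multipole strengths.}
Take two alkali $s$ states with $z$ along $\bR$. The coupling of ranks $\ell$ and $\ell'$, with $L=\ell+\ell'$, is
\[
\frac{(-1)^{\ell'}}{R^{L+1}}\sum_M\sqrt{\binom{L}{\ell+M}\binom{L}{\ell-M}}\;Q^{(1)}_{\ell M}Q^{(2)}_{\ell',-M},
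\]
where $Q_{\ell M}=r^\ell\sqrt{4\pi/(2\ell+1)}\,Y_{\ell M}$. The square roots are proportional to the Clebsch--Gordan coefficients for total orbital angular momentum $L$ and projection $0$. Their squares sum to $\binom{2L}{2\ell}$ and form a hypergeometric distribution of variance $\ell\ell'/(2L-1)$.

The intermediate orbital state therefore has $\langle\mathbf L_1\cdot\mathbf L_2\rangle=\ell\ell'$ and
\[
\langle L_1^zL_2^z\rangle=-\frac{\ell\ell'}{2L-1},\quad
\langle L_1^xL_2^x\rangle=\langle L_1^yL_2^y\rangle=\frac{L\,\ell\ell'}{2L-1}.
\]
The off-diagonal components and $\langle\mathbf L_i\rangle$ vanish. The projector on total angular momentum $\ell+\tau/2$, with $\tau=\pm1$, has the spin-dependent part $2\tau\,\mathbf L\cdot\bS/(2\ell+1)$. For $\ell=1$ this gives the values of $v_m$ below Eq.~\eqref{eq:uv}. In general it gives $J_\parallel/J_\perp=-1/L$, which is Eq.~\eqref{eq:alphaN} with $N=2L+2$, and
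\begin{multline*}
J^{(2L+2)}=-\frac{4L}{2L-1}\sum_{\ell+\ell'=L}\binom{2L}{2\ell}\frac{\ell\ell'}{(2\ell+1)^2(2\ell'+1)^2}\\
\times\sum\frac{\tau_1\tau_2\,r_1^2r_2^2}{\omega_1+\omega_2}.
\end{multline*}
Here $r_1$ and $r_2$ are the radial integrals of $r^\ell$ and $r^{\ell'}$, and the inner sum runs over levels with these orbital angular momenta. At $L=2$ this agrees with Eq.~\eqref{eq:cof}.

\textit{Appendix B: The three-atom term.}
Let $V_{ij}=\mathbf d_i\cdot T_{ij}\mathbf d_j/R_{ij}^3$. Write Eq.~\eqref{eq:uv} as the matrix $X=u-iv[\bS]$, where $[\bS]_{\mu\nu}=\epsilon_{\mu\nu\lambda}S^\lambda$. Set $\Omega_{ij}=\omega_i+\omega_j$, and omit the common factor $(R_{12}R_{23}R_{31})^{-3}$. The first-order Hamiltonian vanishes, so there are no subtraction terms at third order.

In the ordering $V_{ki}V_{jk}V_{ij}$, atom $i$ is excited in both intermediate states. This ordering contributes
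\[
\frac{\Tr\big(X_iT_{ij}X_j^TT_{jk}X_k^TT_{ki}\big)}{\Omega_{ij}\Omega_{ik}},
\]
where the trace and transposes act on Cartesian indices. The reversed ordering is its Hermitian conjugate and flips the sign of each $v$. Adding the two cancels the terms with one or three spins and doubles the others.

We now sum over the three cyclic choices of $(i,j,k)$. The coefficient of $\Tr([\bS_1]T_{12}[\bS_2]T_{23}T_{31})$ is
\[
2\sum v_1v_2u_3\Big(\frac1{\Omega_{12}\Omega_{13}}+\frac1{\Omega_{12}\Omega_{23}}-\frac1{\Omega_{13}\Omega_{23}}\Big).
\]
This equals Eq.~\eqref{eq:C}, because $\Omega_{23}+\Omega_{13}-\Omega_{12}=2\omega_3$.

The trace defines $\bS_1\cdot\mathcal M\bS_2$. Put $W=T_{23}T_{31}$ and use $T_{12}=\diag(-2,1,1)$. Contracting the two $\epsilon$ symbols gives
\begin{gather*}
\mathcal M_{xx}=-W_{yy}-W_{zz},\qquad \mathcal M_{yy}=2W_{zz}-W_{xx},\\
\mathcal M_{zz}=2W_{yy}-W_{xx},\quad \mathcal M_{xy}=W_{xy},\quad \mathcal M_{yx}=W_{yx}.
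\end{gather*}
A bond in the plane at angle $\varphi$ has $T_{zz}=1$ and the in-plane block
\[
-\frac12-\frac32\begin{pmatrix}\cos2\varphi&\sin2\varphi\\ \sin2\varphi&-\cos2\varphi\end{pmatrix}.
\]
With $\varphi=-\theta_2$ for $T_{23}$ and $\varphi=\theta_1$ for $T_{31}$, we find $W_{zz}=1$ and
\begin{align*}
4W_{xx},\ 4W_{yy}&=1\pm3(c_1+c_2)+9c_3,\\
4W_{xy},\ 4W_{yx}&=3(s_1-s_2)\mp9s_3 .
\end{align*}
This proves Eq.~\eqref{eq:M}. As a check, $\Tr(T_{12}W)=3(1+3\cos\theta_1\cos\theta_2\cos\theta_3)$ is the known spin-independent factor~\cite{ATM}.

\textit{Appendix C: The spectator atom.}
Let the relevant $p$ levels lie near $+\omega$ for atom 1 and near $-\omega$ for atom 2, with defects $\omega_1+\omega_2$ of order $\Delta$. The spectator starts in a level of angular momentum $0$ and has a level of angular momentum $1$ at $\omega+\delta$, where $|\delta|\ll\omega$. The near-resonant couplings connect three manifolds: $|ss;0\rangle$, $|pp;0\rangle$, and $|sp;1\rangle$. The last lies at energy $\delta+O(\Delta)$.

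For $|\delta|\gg|\Delta|$ we eliminate the last manifold. The coupling from $|ss;0\rangle$ to $|pp;0\rangle$ becomes $V_{12}-V_{13}V_{32}/\delta$. It has the form $\mathbf d_1\cdot G\,\mathbf d_2$ with
\[
G=\frac{T_{12}}{R^3}-\chi\frac{T_{13}T_{32}}{R_{13}^3R_{23}^3},\qquad\chi=\frac{u_3}{\delta}.
\]
Setting $R_{13}=R_{23}=R/2$ gives Eq.~\eqref{eq:Gmed}.

The elimination also adds the shifts $-V_{23}^2/\delta$ to $|ss;0\rangle$ and $-V_{13}^2/\delta$ to $|pp;0\rangle$. The first is spin independent by Eq.~\eqref{eq:uv}, since $T_{23}^2$ is symmetric. For $\eta$ of order one, both are of the order of the direct coupling $V$. Equation~\eqref{eq:med} therefore holds up to corrections of relative order $V/\Delta$ and $\Delta/\delta$. At $\eta=1$ we have $|\delta|=128u_3/R^3$. For comparable dipole moments, the range $V\ll|\Delta|\ll|\delta|$ thus spans about two decades, and it widens for a spectator with a larger dipole moment.

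\textit{Appendix D: F\"orster resonance.}
In the $s$--$p$ model the interaction connects $ss$ only to $pp$, and has no matrix element within $pp$. The $pp$ states can thus be eliminated exactly. By the contraction leading to Eq.~\eqref{eq:cof}, the energies are the zeros of
\[
F_\kappa(E)=E-\frac1{R^6}\sum\frac{6u_1u_2+4\kappa\,v_1v_2}{E-\omega_1-\omega_2}.
\]
Here $\kappa=-3/8,\,-1/8,\,5/8$ for the singlet ($S$), doublet ($D$), and $S^z=0$ triplet ($T$). In units of $r_1^2r_2^2/81$, the three numerators are $(0,4,16)$ for a $p_{1/2}p_{1/2}$ channel, $(18,14,2)$ for a mixed channel, and $(18,22,34)$ for a $p_{3/2}p_{3/2}$ channel. Such channel weights were tabulated in Ref.~\cite{Walker}.

All the weights are nonnegative, so each $F$ increases strictly from $-\infty$ to $\infty$ on each interval free of poles. The level that connects to $ss$ at large $R$ is the unique zero in the interval containing $E=0$. The function $F_D$ has every pole of the other two, so $E_D$ lies in all three of these intervals.

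Since $F$ is affine in $\kappa$, we have $4F_D=3F_S+F_T$. At $E_D$, therefore, $F_S$ and $F_T$ either both vanish or have opposite signs. Hence the three levels coincide, or $E_D$ lies strictly between $E_S$ and $E_T$. Because $(E_D-E_S)/(E_T-E_S)=1+\alpha/2$, this proves Eq.~\eqref{eq:window}.

Finally, take a single $p_{1/2}p_{1/2}$ channel. The $R^{-12}$ shifts are proportional to the squared weights, in the ratio $0:1:16$. Their anisotropy is $-15/8$, whereas Eq.~\eqref{eq:alphaN} would give $-6/5$.

\begin{thebibliography}{99}
\bibitem{swap} Degenerate states that differ by permuting occupied levels of equal parity may be included. Our formulas then describe the block that returns every atom to its own level, which is the block considered in Ref.~\cite{LiZhai}. The proof of Eq.~\eqref{eq:gauss} also applies to the other blocks, since a reflection acts identically on any two doublets of equal parity. In particular, the pair term that exchanges principal quantum numbers obeys Eq.~\eqref{eq:alphaN}.
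\end{thebibliography}

\end{document}
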